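# How reliably can Brownian motion be detected in high-frequency data?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests for the presence of a continuous martingale part in an Itô semimartingale observed at $n$ regularly spaced times of a fixed interval. One test, with no condition on the drift or the volatility, has asymptotic size 0 and power 1 under either null hypothesis, provided the variance of the small jumps vanishes at some prescribed, arbitrarily slow, rate. Such a rate is also necessary. We then determine the optimal error probabilities on the logarithmic scale. They decay exponentially in $n$ when the volatility may vanish, and exponentially in $n\log n$ when it is bounded away from zero. In both cases we find the exact exponent and a simple test that attains it.

## 1. Introduction

This paper is concerned with the choice between two descriptions of a process sampled at high frequency, typically the logarithm of an asset price. In one, the process moves only by drift and jumps. In the other, it also has a component driven by a Brownian motion. The two lead to different methods of hedging and risk measurement, but very active small jumps make them hard to tell apart.

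Aït-Sahalia and Jacod [1] constructed a test for each null hypothesis, with prescribed asymptotic level and asymptotic power 1. For the null that the Brownian part is present, they need jumps of finite variation and a volatility which is an Itô semimartingale. For the opposite null, they need small jumps close to those of a stable process, with a known bound below 2 on the index.

Cont and Mancini [4] treat the latter null for Lévy jumps of index less than 1. The former null was extended to stable-like jumps of infinite variation by Jing, Kong and Liu [9], who count small increments, and by Kong, Liu and Jing [11], who use characteristic functions and let the volatility vanish part of the time. For Lévy processes, Reiß [17] obtains separation rates with no stable-like structure. For semimartingales with bounded characteristics and activity below 2, a consistent test can be deduced from the rates for truncated realized volatility in Jacod and Reiß [8].

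These results give sufficient conditions for a valid test. We ask which conditions are necessary, and how small the probability of a wrong decision can be made.

For the first question, we show that all that matters is a common rate at which the variance of the small jumps vanishes. Without it the problem has no solution, even for Lévy processes and even if the errors are only controlled for each process separately. The impossibility of *uniform* control was known, see [16, 17]. Our diagonal argument is in the spirit of Dembo and Peres [6].

For the second question, we obtain the exact minimax exponents. Large deviations of the threshold estimator in a given model are studied in [7, 14]. Here we optimize over all tests, against arbitrary adapted volatility and jumps.

Our statistics cap the increments at the Brownian scale instead of discarding the large ones. A pure jump process is extremely unlikely to produce many increments of that size. The main risk is that the volatility reacts to the price between observations and so hides the Brownian part. If the volatility can be switched off, this leads to an optimal stopping problem, which we solve explicitly. Otherwise it leads to the anomalous exponent of Barenblatt's equation, known from [2, 3, 10, 15]. Jumps reacting to the price within a sampling interval are used for lower bounds in estimation by Liu [13].

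Section 2 sets out the model. Section 3 presents the tests and the results, and Section 4 contains the proofs. The study is theoretical, and observation noise is not considered.

## 2. The model

Let $X$ be a one-dimensional Itô semimartingale,
$$
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int x1_{\{|x|\le1\}}(\mu-\nu)(ds,dx)+\int_0^t\!\!\int x1_{\{|x|>1\}}\mu(ds,dx),
$$
where $\mu$ is the jump measure and $\nu(dt,dx)=dt\,F_t(dx)$ its compensator. Unless stated otherwise, we assume only that these integrals exist. We write
$$
c_t=\sigma_t^2,\qquad C_t=\int_0^tc_s\,ds,\qquad X^c_t=\int_0^t\sigma_s\,dW_s,\qquad Y=X-X_0-X^c .
$$

The small jumps are measured by
$$
\Gamma(\varepsilon)_t=\int_0^t\!\!\int (x^2\wedge\varepsilon^2)\,F_s(dx)\,ds,\qquad 0<\varepsilon\le1 .
$$
For every Itô semimartingale, $\Gamma(\varepsilon)_T\to0$ as $\varepsilon\to0$. To express a rate, call $\phi:(0,1]\to(0,\infty)$ a *gauge* if it is nondecreasing, $\phi(0+)=0$, and $\phi(\varepsilon)/\varepsilon^2$ is nonincreasing.

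**Assumption 1.** Almost surely, $\Gamma(\varepsilon)_T=O(\phi(\varepsilon))$ as $\varepsilon\to0$.

If $\int_0^T\int(|x|^r\wedge1)F_t(dx)dt<\infty$ for some $r\in[0,2)$, this holds with $\phi_r(\varepsilon)=\varepsilon^{2-r}$. Hence the single gauge $\phi(\varepsilon)=(\log(e/\varepsilon))^{-2}$ covers all activity indices below 2, and in particular all the models of [1, 4, 9, 11]. It also covers some processes of index 2.

Uniform statements require bounded characteristics.

**Assumption 2.** For constants $A,B>0$, all $t\le T$ and all $\varepsilon\in(0,1]$,
$$
|b_t|\le A,\qquad c_t\le B,\qquad \int(x^2\wedge\varepsilon^2)F_t(dx)\le A\phi(\varepsilon).
$$

We denote by $\mathcal S=\mathcal S(\phi,A,B)$ the class of these processes, each defined on its own filtered space. Neither assumption involves any regularity in time.

## 3. The two tests

### 3.1. The hypotheses to be tested

We observe the increments $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ for $i\le n$, where $\Delta_n=T/n$. As in [1], the hypotheses are the sets
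$$
\Omega_T^W=\{C_T>0\},\qquad \Omega_T^{noW}=\{C_T=0\}.
$$
A test $\psi_n$ is a $[0,1]$-valued Borel function of the increments, giving the probability of declaring the Brownian part present.

We call a sequence of tests *consistent* for $X$ if $\psi_n\to1_{\Omega_T^W}$ in probability. In the sense of [1], it then has asymptotic size 0 and power 1, whichever hypothesis is the null. If a level exactly equal to $a$ is wanted, it suffices to reject also on an independent event of probability $a$.

The worst-case probabilities of a false detection and of a missed detection are
$$
R^0_n(\psi_n)=\sup_{X\in\mathcal S}\mathbb E(\psi_n;\,C_T=0),\qquad
R^1_n(\psi_n,v)=\sup_{X\in\mathcal S}\mathbb E(1-\psi_n;\,C_T\ge v).
$$
For a volatility bounded below by a constant $\underline c\in(0,B]$, we use instead
$$
\overline R{}^1_n(\psi_n)=\sup_{X\in\mathcal S}\mathbb E(1-\psi_n;\ c_t\ge\underline c\text{ for a.e. }t\le T).
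$$

### 3.2. The building blocks

The two statistics are
$$
S_n(X)=\sum_{i=1}^n(\Delta_i^nX)^2\wedge\Delta_n,\qquad
S_n'(X)=\prod_{i=1}^n\big(|\Delta_i^nX|\wedge\sqrt{\Delta_n}\big)^{1/n}.
$$
In the notation of [1], $S_n=B(2,u,\Delta_n)_T+u^2U(u,\Delta_n)_T$ with $u=\sqrt{\Delta_n}$.

The first exponent is built from the function
$$
\Psi(\theta)=\theta\int_0^1\frac{e^{\theta u}}{\sqrt u}\,du-e^\theta=\sum_{k\ge1}\frac{\theta^k}{k!\,(2k-1)}-1 .
$$
It increases on $[0,\infty)$ and vanishes at $\theta_*=0.8540\ldots$, a constant which also occurs in the study of longest excursions [5]. Set
$$
V(\lambda)=1+\frac1\pi\int_0^1\frac{e^{\lambda t}\,\Psi(\lambda(1-t))^+}{\sqrt{t(1-t)}}\,dt,\qquad
I(x)=\sup_{\lambda\ge0}\big(\lambda x-\log V(\lambda)\big). \tag{1}
$$
We show in Section 4.2 that $I$ is finite and continuous on $[0,1)$, that $I(x)\ge\theta_*x$, and that $I(x)/x\to\theta_*$ as $x\to0$.

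The second exponent involves the number $\alpha=\alpha(\underline c/B)\in(0,1]$ for which
$$
\max(\underline c f'',Bf'')+xf'+\alpha f=0 \tag{2}
$$
has a positive even $C^2$ solution with $f,f',f''$ of Gaussian decay. This is the similarity exponent of Barenblatt's equation [2, 10], and $\alpha(1)=1$. Lemma 6 gives a construction. Theorem 4 holds for any such pair $(\alpha,f)$, so $\alpha$ is unique.

### 3.3. Testing without structural assumptions

**Theorem 1.** *Let $\psi_n=1_{\{S_n(X)>z_n\}}$, where $0<z_n\to0$.*

*(i) For every Itô semimartingale, $\psi_n\to1$ in probability on $\Omega_T^W$.*

*(ii) Under Assumption 1, if $z_n^2/\phi(\sqrt{\Delta_n})\to\infty$, then $\psi_n\to0$ in probability on $\Omega_T^{noW}$.*

For instance, $z_n=(\log n)^{-1/2}$ gives a consistent test for all activity indices below 2 at once.

The next result shows that one gauge must be fixed in advance. For a nonempty family $\mathcal G$ of gauges, let $\mathcal M(\mathcal G)$ be the class of Itô semimartingales that satisfy Assumption 1 for at least one member of $\mathcal G$.

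**Theorem 2.** *The following are equivalent.*

*(a) There is a gauge $\phi$ such that $g=O(\phi)$ at $0$ for every $g\in\mathcal G$.*

*(b) Some sequence of tests is consistent for every $X\in\mathcal M(\mathcal G)$.*

*(c) There are tests $\psi_n$ and $a\in(0,1]$ such that $\limsup_n\mathbb E\psi_n<a$ for every Lévy process in $\mathcal M(\mathcal G)$ without Gaussian part, and $\liminf_n\mathbb E\psi_n\ge a$ for every sum of a nondegenerate Brownian motion and an independent compound Poisson process.*

**Remark 1.** A test of asymptotic level less than 1 and power 1, for either null, satisfies (c). The family of all gauges violates (a), because $\sqrt\phi$ is a gauge whenever $\phi$ is. So no such test is valid for all Lévy processes.

### 3.4. Optimal errors when the volatility may vanish

**Theorem 3.** *Let $\phi$ be any gauge. Suppose that $v_n/\phi(\sqrt{\Delta_n})\to\infty$ and $x_n:=v_n/(BT)\to x\in[0,1)$, and put $H_n=nI(x_n)$.*

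*(i) If*
$$
\frac{z_n}{v_n}\to0,\qquad \frac{z_n}{v_n}\log\frac{z_n}{\phi(\sqrt{\Delta_n})}\to\infty, \tag{3}
$$
*then $\psi_n=1_{\{S_n(X)>z_n\}}$ satisfies*
$$
\frac{\log R_n^0(\psi_n)}{H_n}\to-\infty,\qquad \frac{\log R_n^1(\psi_n,v_n)}{H_n}\to-1 .
$$

*(ii) Uniformly over all tests,*
$$
R_n^1(\psi_n,v_n)\ge\big(1-R_n^0(\psi_n)\big)\,e^{-(1+o(1))H_n}.
$$

*In particular,*
$$
\inf_{\psi_n}\big(R_n^0(\psi_n)+R_n^1(\psi_n,v_n)\big)=\exp\Big(-(1+o(1))\,n\,I\Big(\frac{v_n}{BT}\Big)\Big).
$$

When $v_n\to0$, the exponent is equivalent to $\theta_*v_n/(B\Delta_n)$. We make no claim when $v_n=O(\phi(\sqrt{\Delta_n}))$.

**Remark 2.** Condition (3) always holds for $z_n=v_n\big(\log(v_n/\phi(\sqrt{\Delta_n}))\big)^{-1/2}$. For fixed $v\in(0,BT)$ and $\phi=\phi_r$, it holds for $z_n=(\log n)^{-1/2}$. Thus the test proposed after Theorem 1 is optimal simultaneously for all $r<2$, $A$, $B$ and $v$, without knowing any of them.

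**Remark 3.** The exponent does not depend on the jumps. The proof of (ii) remains valid if the drift and jump part is a known Lévy process in $\mathcal S$ under both hypotheses. So nothing is gained on this scale by assuming a stable-like structure. Nor does a fixed level $a<1$ give a better exponent than the very small level in (i).

### 3.5. Optimal errors when the volatility is bounded below

Here the errors are much smaller, and the jump activity matters. Take $\phi=\phi_r$ with $r\in[0,2)$, and set
$$
p=r\vee(2-r),\qquad \varpi_*=\frac{1-r/2}{p}=\frac1{r\vee1}-\frac12 .
$$

**Theorem 4.** *Let $0<\varpi<\varpi_*$.*

*(i) The test $\psi_n'=1_{\{S_n'(X)>\Delta_n^{1/2+\varpi}\}}$ satisfies*
$$
R_n^0(\psi_n')=n^{-(1-r/2-p\varpi+o(1))n},\qquad \overline R{}_n^1(\psi_n')=n^{-(\alpha\varpi+o(1))n}.
$$

*(ii) Uniformly over all tests,*
$$
n^{(1-r/2-p\varpi+o(1))n}\,R_n^0(\psi_n)+n^{(\alpha\varpi+o(1))n}\,\overline R{}_n^1(\psi_n)\ge1 .
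$$

*In particular,*
$$
\inf_{\psi_n}\big(R_n^0(\psi_n)+\overline R{}_n^1(\psi_n)\big)=n^{-(\kappa+o(1))n},\qquad \kappa=\frac{\alpha(2-r)}{2(\alpha+p)} .
$$

**Remark 4.** As $\varpi$ varies, the tests $\psi_n'$ trace out the optimal trade-off between the two exponents. The statistic involves none of $r,A,B,\underline c$. As an example, $\underline c=B$ and $r=1$ give $\kappa=1/4$.

## 4. Technical results

We write $\Delta=\Delta_n$, $\Delta_i=\Delta_i^n$, and $\mathbb E_{i-1},\mathbb P_{i-1}$ for conditioning on $\mathcal F_{(i-1)\Delta}$. We take $n$ large. Constants $K$ may change from line to line, but depend neither on $n$ nor on $X\in\mathcal S$. The variable $Z$ is standard normal.

Two elementary facts are used repeatedly. First, $\Delta\le\phi(\sqrt\Delta)/\phi(1)$. Second, by Minkowski's inequality, any two processes satisfy
$$
\big|S_n(X)^{1/2}-S_n(X')^{1/2}\big|\le S_n(X-X')^{1/2}. \tag{4}
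$$

### 4.1. The behavior of the drift and the jumps

For $u\in(0,1]$ write $Y=Y'+Y''+Y'''$. Here $Y'$ is the compensated sum of the jumps of size at most $u$, $Y''$ is the sum of the larger jumps, and
$$
Y_t'''=\int_0^t\Big(b_s-\int_{\{u<|x|\le1\}}x\,F_s(dx)\Big)ds .
$$
Let $N$ count the jumps of $Y''$, and put $\eta_i=(\Delta_iY')^2+u^2\Delta_iN$. When $\Gamma(u)_T$ is integrable, $\mathbb E_{i-1}\eta_i=\mathbb E_{i-1}\Delta_i\Gamma(u)$. Moreover,
$$
(\Delta_iY)^2\wedge u^2\le2\eta_i+2\big((\Delta_iY''')^2\wedge u^2\big), \tag{5}
$$
and the Cauchy–Schwarz inequality gives
$$
|\Delta_iY'''|\le\int_{(i-1)\Delta}^{i\Delta}|b_s|\,ds+\frac1u\sqrt{\Delta_i\Gamma(u)\,\Delta_i\Gamma(1)}. \tag{6}
$$

**Lemma 1.** *(i) We always have $S_n(Y)\to0$ in probability. Under Assumption 1, $S_n(Y)=O_{\mathbb P}(\phi(\sqrt\Delta)^{1/2})$.*

*(ii) Under Assumption 2, for all $z>0$,*
$$
\mathbb P(S_n(Y)>z)\le\exp\Big(-\frac z\Delta\log\frac z{K\phi(\sqrt\Delta)}\Big).
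$$

*Proof.* Take $u=\sqrt\Delta$. Stopping when the continuous process $\Gamma(u)$ reaches $\delta>0$ gives
$$
\mathbb P\Big(\sum_i\eta_i>z\Big)\le\delta/z+\mathbb P(\Gamma(u)_T\ge\delta).
$$
By (6) and $y^2\wedge u^2\le u|y|$,
$$
\sum_i(\Delta_iY''')^2\wedge u^2\le u\int_0^T|b_s|\,ds+\sqrt{\Gamma(u)_T\Gamma(1)_T}.
$$
Together with (5), these bounds prove (i).

Under Assumption 2, (5) and (6) give $\mathbb E_{i-1}((\Delta_iY)^2\wedge\Delta)\le K_0\Delta\phi(\sqrt\Delta)$ for a constant $K_0$. Since $e^{\gamma y}\le1+e^\gamma y$ for $y\in[0,1]$ and $\gamma>0$, successive conditioning yields
$$
\mathbb E\,e^{\gamma S_n(Y)/\Delta}\le\exp\big(ne^\gamma K_0\phi(\sqrt\Delta)\big).
$$
Markov's inequality with $e^\gamma=z/(K_0T\phi(\sqrt\Delta))$ proves (ii) with $K=eK_0T$. If this ratio is at most 1, the claim is trivial. ∎

When $\phi=\phi_r$, Assumption 2 implies, for $u\le1$,
$$
F_t(|x|>u)\le Au^{-r},\qquad \int_{\{u<|x|\le1\}}|x|\,F_t(dx)\le Au^{1-r}+A\int_u^1y^{-r}dy. \tag{7}
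$$

**Lemma 2.** *Under Assumption 2 with $\phi=\phi_r$,*
$$
\mathbb E_{i-1}\big((|\Delta_iY|/\sqrt\Delta)^p\wedge1\big)\le K\Delta^{1-r/2}(\log n)^4 .
$$

*Proof.* Let $u_n=\Delta^{1/(r\vee1)}(\log n)^2$ and $u\in[u_n,\sqrt\Delta]$. By (7),
$$
|\Delta_iY'''|\le K\Delta u^{1-(r\vee1)}\log n\le u/2 .
$$
Hence $\mathbb P_{i-1}(|\Delta_iY|>u)\le4u^{-2}\mathbb E_{i-1}\eta_i\le4A\Delta u^{-r}$. The expectation is therefore at most
$$
(u_n/\sqrt\Delta)^p+K\Delta^{1-r/2}\int_{u_n/\sqrt\Delta}^1y^{p-r-1}dy .
$$
It remains to use $r\le p\le2$ and $p\varpi_*=1-r/2$. ∎

### 4.2. An optimal stopping problem

Suprema over $\tau$ below range over all stopping times $\tau\le1$ of any filtration in which $W$ is a Brownian motion. Let $d_t=\inf\{s\ge t:W_s=0\}$.

**Lemma 3.** *For $\lambda\ge0$,*
$$
\sup_\tau\mathbb E(e^{\lambda\tau};\,W_\tau=0)=V(\lambda).
$$
*If $\lambda>\theta_*$, the supremum is attained at $\tau_\lambda=d_{t_\lambda}\wedge1$, where $t_\lambda=1-\theta_*/\lambda$.*

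*Proof.* Let $T_y$ be the hitting time of $y\ge0$, and let $\Phi(s,y)=\mathbb P(T_y\le s)=\mathbb P(|Z|\ge y/\sqrt s)$. Put
$$
k(s,y)=\mathbb E(e^{\lambda T_y};\,T_y\le s)=e^{\lambda s}\Phi(s,y)-\lambda\int_0^se^{\lambda u}\Phi(u,y)\,du .
$$
This formula shows that $k$, $\partial_sk$ and $\partial_yk$ are continuous on $(0,\infty)\times[0,\infty)$, and that $\partial_sk=\frac12\partial_y^2k+\lambda k$ for $y>0$. Thus $\partial_y^2k$ also extends continuously to $y=0$. Differentiation gives
$$
k(s,0)=1,\qquad \partial_yk(s,0)=\sqrt{2/(\pi s)}\;\Psi(\lambda s). \tag{8}
$$

Let $L$ be the local time of $W$ at 0. By the Itô and Tanaka formulas, for $t<1$,
$$
G_t:=e^{\lambda t}k(1-t,|W_t|)=1+M_t+\int_0^te^{\lambda s}\sqrt{\frac2{\pi(1-s)}}\,\Psi(\lambda(1-s))\,dL_s ,
$$
where $M$ is a martingale on $[0,1)$ starting at 0. Since $\mathbb EL_t=\sqrt{2t/\pi}$, replacing $\Psi$ by $\Psi^+$ gives $\mathbb EG_{\tau\wedge t}\le V(\lambda)$. We have $G\ge0$, $G_\tau=e^{\lambda\tau}$ on $\{W_\tau=0,\tau<1\}$, and $\mathbb P(W_1=0)=0$. Letting $t\uparrow1$ proves the upper bound.

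If $\lambda\le\theta_*$, the bound equals 1 and is attained at $\tau=0$. Otherwise $\Psi(\lambda(1-s))$ is positive exactly for $s<t_\lambda$. The Markov property then gives
$$
\mathbb E(e^{\lambda\tau_\lambda};\,W_{\tau_\lambda}=0)=\mathbb EG_{t_\lambda}=V(\lambda).\qquad∎
$$

The properties of $I$ stated after (1) follow. The choice $\tau=d_x\wedge1$ gives $I(x)\le-\log\mathbb P(d_x<1)<\infty$ for $x<1$. Being convex, $I$ is continuous on $(0,1)$. Since $V(\theta_*)=1$, we have $I(x)\ge\theta_*x$.

By Lemma 3, $\log V$ is convex. It vanishes at 0 and is positive at any $\lambda_1>\theta_*$. For $x\le\lambda_1^{-1}\log V(\lambda_1)$, the supremum in (1) may thus be restricted to $\lambda\le\lambda_1$, so $I(x)\le\lambda_1x$. Hence $I(x)/x\to\theta_*$.

We also need the penalized value
$$
V(\lambda,\gamma)=\sup_\tau\mathbb E\exp\big(\lambda\tau-\gamma(W_\tau^2\wedge1)\big).
$$

**Lemma 4.** *(i) $\limsup_{\gamma\to\infty}V(\lambda,\gamma)\le V(\lambda)$.*

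*(ii) If $0<\lambda<\theta_*$, then $V(\lambda,\gamma)=1$ for all large $\gamma$.*

*Proof.* (i) Let $\rho,\delta\in(0,1)$ and $\tau'=d_\tau\wedge(1+\delta)$. On $\{|W_\tau|\le\rho\}$, the conditional probability that $W_{\tau'}=0$ given $\mathcal F_\tau$ is at least $\Phi(\delta,\rho)$. Lemma 3 and scaling give
$$
V(\lambda,\gamma)\le\frac{V(\lambda(1+\delta))}{\Phi(\delta,\rho)}+e^{\lambda-\gamma\rho^2}.
$$
Let $\gamma\to\infty$, then $\rho\to0$, then $\delta\to0$, and use the continuity of $V$.

(ii) Put $\omega=\sqrt{2\lambda}$. By (8), $\partial_yk(1,0)<0$. We can therefore choose $0<\rho\le1\wedge\omega^{-1}$ such that, for all large $\gamma\ge\omega^2$,
$$
k(1,\rho/2)+e^{\lambda-\gamma\rho^2/4}<\cos(\omega\rho). \tag{9}
$$
Let $J(y)\le e^\lambda$ be the penalized value for a Brownian motion started at $y$. It is even in $y$. Set $m=1\vee(J(\rho)/\cos(\omega\rho))$.

Start from $y\in[0,\rho)$ and let $\zeta$ be the exit time from $(-\rho,\rho)$. On this interval $e^{-\gamma x^2}\le\cos(\omega x)$. Conditioning at time $\zeta$ on the set $\{\tau\ge\zeta\}$, we bound the expected reward by
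$$
m\,\mathbb E\big(e^{\lambda(\tau\wedge\zeta)}\cos(\omega W_{\tau\wedge\zeta})\big)=m\cos(\omega y),
$$
since $e^{\lambda t}\cos(\omega W_t)$ is a martingale. Thus $J(y)\le m$.

Now start from $\rho$, and distinguish whether or not $\rho/2$ is reached by time $\tau$. This gives
$$
J(\rho)\le k(1,\rho/2)J(\rho/2)+e^{\lambda-\gamma\rho^2/4}<m\cos(\omega\rho),
$$
by (9). Hence $m=1$ and $J(0)\le1$. The choice $\tau=0$ gives equality. ∎

### 4.3. The behavior of the continuous part

**Lemma 5.** *(i) For every Itô semimartingale, $S_n(X^c)\to\int_0^Th(c_s)ds$ in probability, where $h(c)=\mathbb E(cZ^2\wedge1)$.*

*(ii) If $c_t\le B$, then for all $\lambda,\gamma,z,v>0$,*
$$
\mathbb P(S_n(X^c)\le z,\ C_T\ge v)\le V(\lambda,\gamma)^n\exp\Big(-\frac{\lambda v}{B\Delta}+\frac{\gamma z}{(B\wedge1)\Delta}\Big).
$$

*Proof.* (i) By stopping we may assume $\mathbb EC_T<\infty$. If $\sigma$ is a simple process, constant on finitely many deterministic intervals, the claim is the law of large numbers. Such processes are dense in $L^2(\mathbb P\otimes dt)$. By (4), replacing $\sigma$ by $\sigma'$ changes $S_n(X^c)^{1/2}$ in $L^2$ by at most $(\mathbb E\int_0^T(\sigma_s-\sigma_s')^2ds)^{1/2}$, for every $n$. The same bound holds for the square root of the limit, and the claim follows.

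(ii) Condition on any event of positive probability in $\mathcal F_{(i-1)\Delta}$. By the Dambis–Dubins–Schwarz theorem, $\Delta_iX^c=\sqrt{B\Delta}\,W_\tau'$ for a Brownian motion $W'$ and the stopping time $\tau=\Delta_iC/(B\Delta)\le1$. Hence
$$
\mathbb E_{i-1}\exp\Big(\frac{\lambda\Delta_iC}{B\Delta}-\gamma\,\frac{(\Delta_iX^c)^2\wedge\Delta}{(B\wedge1)\Delta}\Big)\le V(\lambda,\gamma).
$$
Multiply over $i$ and apply Markov's inequality. ∎

The next result shows that the Brownian part can be completely invisible with the matching probability.

**Proposition 1.** *Suppose $x_n\to x\in[0,1)$ and $nx_n\to\infty$. There are continuous martingales $M^n$, with $c_t\in\{0,B\}$, such that the event*
$$
E_n=\{\Delta_iM^n=0\text{ for all }i\le n,\ C_T\ge BTx_n\}
$$
*has probability at least $\exp(-(1+o(1))nI(x_n))$.*

*Proof.* For $\lambda>\theta_*$, Lemma 3 shows that
$$
Q_\lambda(dt)=e^{\lambda t}\,\mathbb P(\tau_\lambda\in dt,\ W_{\tau_\lambda}=0)/V(\lambda)
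$$
is a probability on $[t_\lambda,1]$. The variable $d_t$ has the law of $td_1$, and $d_1$ has no atoms. So $Q_\lambda$ is nondegenerate, and its mean is continuous in $\lambda$. The mean tends to 0 as $\lambda\downarrow\theta_*$ and to 1 as $\lambda\to\infty$. Given $y\in(0,1)$, we may thus choose $\lambda$ so that the mean is $y$.

Let $\tau_i$ be the time $\tau_\lambda$ associated with the Brownian motion $(W_{(i-1+t)\Delta}-W_{(i-1)\Delta})/\sqrt\Delta$. For an integer $l\le n$, put $\sigma_t=\sqrt B$ on the intervals $((i-1)\Delta,(i-1+\tau_i)\Delta]$ with $i\le l$, and $\sigma_t=0$ elsewhere. Then $C_T=B\Delta\sum_{i\le l}\tau_i$.

The probability that all increments vanish and $\sum_{i\le l}\tau_i\ge ly$ is at least
$$
V(\lambda)^l\,e^{-\lambda(ly+\sqrt l)}\;Q_\lambda^{\otimes l}\Big(ly\le\sum_{i\le l}t_i\le ly+\sqrt l\Big).
$$
By the central limit theorem the last factor has a positive limit as $l\to\infty$. The probability is therefore at least $e^{-l(I(y)+o(1))}$.

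If $x>0$, take $l=n$ and $y>x$, and use the continuity of $I$. If $x=0$, take $l=\lceil nx_n/y\rceil$, and use $I(y)/y\to\theta_*$. In both cases we conclude by letting $y\downarrow x$ sufficiently slowly with $n$. ∎

### 4.4. Small increments when the volatility is bounded below

The existence of the profile $f$ is known [2, 10]. We include a short construction.

**Lemma 6.** *There are $\alpha\in(0,1]$, $x_0>0$ and a positive even $C^2$ solution $f$ of (2) such that $|f|+|f'|+|f''|\le Ke^{-x^2/K}$, with $f''\le0$ on $[-x_0,x_0]$ and $f''\ge0$ elsewhere.*

*Proof.* For $\alpha\in[0,1]$ let
$$
g_\alpha(x)=\int_0^\infty t^{1-\alpha}(x+t)e^{-(x+t)^2/2}dt .
$$
All its $x$-derivatives are jointly continuous in $(\alpha,x)$. We have $g_1(x)=e^{-x^2/2}$, and for $\alpha<1$,
$$
g_\alpha(x)=(1-\alpha)\int_0^\infty t^{-\alpha}e^{-(x+t)^2/2}dt .
$$
So $g_\alpha>0$ everywhere and $g_\alpha''>0$ on $(1,\infty)$. Integration by parts gives $g_\alpha''+xg_\alpha'+\alpha g_\alpha=0$. The even function $\bar g_\alpha(x)=g_\alpha(x)+g_\alpha(-x)$ solves the same equation. The second derivatives of both functions solve it with $\alpha+2$ in place of $\alpha$, so their zeros are simple unless they vanish identically.

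Since $g_\alpha''(0)=-\alpha g_\alpha(0)\le0$, the largest zero $z(\alpha)$ of $g_\alpha''$ lies in $[0,1]$. For $\alpha>0$ we have $\bar g_\alpha''(0)<0$. A positive even function cannot be strictly concave on $\mathbb R$, so $\bar g_\alpha''$ has a first positive zero $y(\alpha)$. These zeros are simple, hence continuous in $\alpha$.

We have $z(0)=0$ and $z(1)=y(1)=1$. Also $y(\alpha)$ is bounded away from 0, because $\bar g_\alpha''/\bar g_\alpha''(0)$ solves the equation with parameter $\alpha+2\in[2,3]$ and initial data $(1,0)$. Therefore $z(\alpha)/y(\alpha)=\sqrt{\underline c/B}$ for some $\alpha\in(0,1]$.

Put $x_0=y(\alpha)\sqrt{\underline c}=z(\alpha)\sqrt B$. Let $f(x)=\bar g_\alpha(x/\sqrt{\underline c})$ for $|x|\le x_0$, and extend $f$ continuously by a multiple of $g_\alpha(|x|/\sqrt B)$. At $x_0$ both pieces satisfy $f''=0$, hence $f'/f=-\alpha/x_0$. So $f$ is $C^2$, and it has all the stated properties. ∎

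By (2), the function $w(s,x)=s^{-\alpha/2}f(x/\sqrt s)$ satisfies
$$
\partial_sw=\max_{c\in[\underline c,B]}\tfrac c2\,\partial_x^2w. \tag{10}
$$
We use it to show that the drift and the jumps do not change the exponent $\alpha$.

**Lemma 7.** *Under Assumption 2 with $\phi=\phi_r$, and if $c_t\ge\underline c$, then for all $u>0$,*
$$
\mathbb P_{i-1}(|\Delta_iX|\le u)\le K(u/\sqrt\Delta)^\alpha .
$$

*Proof.* Fix $q\in(r\vee1,2)$. The contribution of the drift and the jumps to the generator is
$$
D_t(s,x)=b_t\,\partial_xw(s,x)+\int\big(w(s,x+y)-w(s,x)-y1_{\{|y|\le1\}}\partial_xw(s,x)\big)F_t(dy).
$$
We claim that for $s\le1$,
$$
D_t(s,x)\le Ks^{-\alpha/2}\big(1+(\sqrt s\vee|x|)^{-q}\big). \tag{11}
$$
Indeed, by Assumption 2, (7) and the Gaussian decay of $f,f',f''$, each of the following is at most $Ks^{-(\alpha+q)/2}e^{-x^2/(Ks)}$:

- the integral over $|y|\le\sqrt s$, by Taylor's formula;
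- the drift term, together with the compensation term for $\sqrt s<|y|\le1$;
- the integral of $w(s,x+y)$ over $\sqrt s<|y|\le|x|/2$.

The integral of $w(s,x+y)$ over $|y|>\sqrt s\vee(|x|/2)$ is bounded by the right side of (11), again by (7). The remaining term, the integral of $-w(s,x)$ over $|y|>\sqrt s$, is nonpositive. This proves (11).

Condition on an event of positive probability in $\mathcal F_{(i-1)\Delta}$, and put $\xi_t=X_{(i-1)\Delta+t}-X_{(i-1)\Delta}$. For $u_0>0$ let
$$
m=\sup\big\{(\sqrt t/u)^\alpha\,\mathbb P(|\xi_t|\le u):\ 0<t\le\Delta,\ u\ge u_0\big\}<\infty .
$$
Since $q>\alpha$, a dyadic decomposition gives
$$
\mathbb E\big((u\vee|\xi_t|)^{-q}\big)\le Km\,u^{\alpha-q}t^{-\alpha/2},\qquad u\ge u_0 .
$$
For $u_0\le u\le\sqrt t$, apply Itô's formula to $w(u^2+t-t',\xi_{t'})$ for $t'\in[0,t]$. By (10), (11) and the last bound,
$$
\begin{aligned}
\mathbb E\,w(u^2,\xi_t)&\le Kt^{-\alpha/2}+K\int_0^t\big((t-t')^{-\alpha/2}+m\,(t-t')^{-q/2}\,t'^{-\alpha/2}\big)dt'\\
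&\le Kt^{-\alpha/2}\big(1+m\Delta^{1-q/2}\big).
\end{aligned}
$$
The left side is at least $u^{-\alpha}\,\mathbb P(|\xi_t|\le u)\min_{[-1,1]}f$. Values $u>\sqrt t$ contribute at most 1 to $m$. Hence $m\le K(1+m\Delta^{1-q/2})$, with $K$ independent of $u_0$. For large $n$ this gives $m\le2K$, and we let $u_0\to0$. ∎

**Proposition 2.** *Let $\phi=\phi_r$ and $0<\varpi<\varpi_*$. For large $n$ there are $X^0,X^1\in\mathcal S$, with $c=0$ and $c\ge\underline c$ respectively, and a probability $\Lambda_n$ on $\mathbb R^n$, such that the laws $P_n^0,P_n^1$ of their increments satisfy*
$$
P_n^0\ge n^{-(1-r/2-p\varpi+o(1))n}\Lambda_n,\qquad P_n^1\ge n^{-(\alpha\varpi+o(1))n}\Lambda_n .
$$

*Proof.* Let $u_n=(A\wedge1)\Delta^{1/(r\vee1)}$, $u=u_n/\log n$ and $s_t=u^2+\Delta-t$. On $[0,\Delta]$ consider $dM_t=\sigma(t,M_t)dW_t$ with $M_0=0$, where $\sigma(t,x)^2=\underline c$ if $|x|\le x_0\sqrt{s_t}$, and $\sigma(t,x)^2=B$ otherwise. An equation with a bounded, Borel, uniformly nondegenerate diffusion coefficient has a weak solution [12, Section 2.6].

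This coefficient attains the maximum in (10), so $w(s_t,M_t)$ is a bounded martingale. Thus
$$
\mathbb Ef(M_\Delta/u)=f(0)\big(u^2/(u^2+\Delta)\big)^{\alpha/2}.
$$
On $\{|M_\Delta|>u_n\}$ we have $f(M_\Delta/u)\le Ke^{-(\log n)^2/K}$. It follows that
$$
\mathbb P(|M_\Delta|\le u_n)\ge\Delta^{\alpha\varpi_*}/(K\log n). \tag{12}
$$
Multiplying $M$ by an independent random sign, we may assume that the conditional law $Q$ of $M_\Delta$ given $|M_\Delta|\le u_n$ is symmetric. Put
$$
l=\lfloor n\varpi/\varpi_*\rfloor,\qquad \Lambda_n=Q^{\otimes l}\otimes\mathcal N(0,B\Delta)^{\otimes(n-l)} .
$$

Let $X^1$ evolve as independent copies of $M$ on the first $l$ intervals, and as $\sqrt B\,W$ afterwards. The bound for $P_n^1$ follows from (12).

We construct $X^0$ independently on each interval. On the first $l$ intervals there are two cases.

- If $r<1$, use a constant random drift whose integral has law $Q$. It is bounded by $u_n/\Delta\le A$.
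- If $r\ge1$, use a compound Poisson process with rate $1/\Delta$ and jump law $Q$. Then $b=0$ by symmetry, and $\int(x^2\wedge\varepsilon^2)F_t(dx)\le\Delta^{-1}u_n^r\varepsilon^{2-r}\le A\varepsilon^{2-r}$.

In both cases the law of the increment is at least $e^{-1}Q$.

On the other intervals, use a compound Poisson process with rate $A(B\Delta)^{-r/2}$ and jump law $\mathcal N(0,B\Delta)$. Assumption 2 holds because $B\Delta\wedge\varepsilon^2\le(B\Delta)^{r/2}\varepsilon^{2-r}$. Exactly one jump occurs in a given interval with probability at least $\Delta^{1-r/2}/K$. Hence
$$
P_n^0\ge K^{-n}\Delta^{(1-r/2)(n-l)}\Lambda_n .
$$
This is the claim, since $(1-r/2)(1-\varpi/\varpi_*)=1-r/2-p\varpi$. ∎

### 4.5. Proof of the theorems

**Proof of Theorem 1.** By (4), Lemma 1(i) and Lemma 5(i), $S_n(X)\to\int_0^Th(c_s)ds$ in probability. The limit is positive on $\Omega_T^W$, which proves (i). On $\Omega_T^{noW}$ we have $S_n(X)=S_n(Y)$ almost surely, so (ii) follows from Lemma 1(i). ∎

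**Proof of Theorem 2.** Theorem 1 gives (a)⇒(b), and (b)⇒(c) is clear. Assume (c).

*Step 1.* For a subordinator $U$ independent of $W$, let $\Pi_n(U)$ be the value of $\mathbb E\psi_n$ for the Lévy process $W_{U_t}$. The Gaussian variance of this process is the drift of $U$. Given $U$, its increments are independent with laws $\mathcal N(0,\Delta_iU)$.

The total variation distance between $\mathcal N(0,s)$ and $\mathcal N(0,s')$ is at most $2|s'-s|/s$. So for independent subordinators $U,U'$ and a constant $c>0$,
$$
|\Pi_n(U+U')-\Pi_n(U+ct)|\le\frac{2n\,\mathbb E|U'_{\Delta_n}-c\Delta_n|}{c\Delta_n}. \tag{13}
$$

*Step 2.* We construct integers $n_j\uparrow\infty$ and numbers $\varepsilon_j\downarrow0$, starting from $n_0=\varepsilon_0=1$. Let $U^j$ be $\varepsilon_j^2$ times a Poisson process of rate $2^{-j}\varepsilon_j^{-2}$, these processes being independent. For $J\subset\{1,2,\dots\}$ put $U^J=\sum_{j\in J}U^j$.

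Suppose $\varepsilon_1,\dots,\varepsilon_{j-1}$ are chosen. By (c), there is $n_j>n_{j-1}$ such that
$$
\Pi_{n_j}(U^J+2^{-j}t)\ge a-1/j\quad\text{for all }J\subset\{1,\dots,j-1\}. \tag{14}
$$
The variable $U_t^j$ has mean $2^{-j}t$ and variance $2^{-j}t\varepsilon_j^2$. We can thus choose $\varepsilon_j\le\varepsilon_{j-1}/2$ so that the right side of (13) is at most $1/j$ for $n=n_j$, $U'=U^j$ and $c=2^{-j}$. Define the gauge
$$
\phi(\varepsilon)=\sum_{j\ge1}2^{-j}\big(1\wedge\varepsilon^2/\varepsilon_j^2\big).
$$

*Step 3.* Suppose some $g\in\mathcal G$ is not $O(\phi)$. On $(\varepsilon_{j+1},\varepsilon_j]$ we have $g/\phi\le2^{j+1}g(\varepsilon_j)$, so the sequence $2^jg(\varepsilon_j)$ is unbounded. Choose $J=\{j_1<j_2<\cdots\}$ such that
$$
2^{j_k}g(\varepsilon_{j_k})\ge2^k,\qquad 4n_{j_k}2^{j_k-j_{k+1}}\le1/j_k .
$$
The Lévy process $W_{U^J_t}$ has no Gaussian part, and its Lévy measure is $\sum_{j\in J}2^{-j}\varepsilon_j^{-2}\mathcal N(0,\varepsilon_j^2)$. Because $g$ is a gauge,
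$$
\Gamma(\varepsilon)_T\le T\sum_k2^{-k}g(\varepsilon_{j_k})\big(1\wedge\varepsilon^2/\varepsilon_{j_k}^2\big)\le Tg(\varepsilon).
$$
So this process belongs to $\mathcal M(\mathcal G)$.

Apply (13) with $n=n_{j_k}$, $c=2^{-j_k}$, $U=\sum_{l<k}U^{j_l}$ and $U'=\sum_{l\ge k}U^{j_l}$. The terms with $l>k$ have total mean at most $2^{1-j_{k+1}}\Delta_n$ at time $\Delta_n$, so the right side is at most $2/j_k$. By (14), $\Pi_{n_{j_k}}(U^J)\ge a-3/j_k$ for all $k$. This contradicts (c), and (a) follows. ∎

**Proof of Theorem 3.** We have $nx_n=v_n/(B\Delta)\to\infty$, and $H_n$ is of the same order.

For (ii), take any $Y\in\mathcal S$ with no continuous martingale part, independent of the martingale $M^n$ of Proposition 1. Then $M^n+Y\in\mathcal S$, and on $E_n$ it has the same increments as $Y$. By independence,
$$
R_n^1(\psi_n,v_n)\ge\mathbb P(E_n)\big(1-\mathbb E\psi_n(Y)\big)\ge\mathbb P(E_n)\big(1-R_n^0(\psi_n)\big).
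$$

For (i), let $\pi_n=\sup_{\mathcal S}\mathbb P(S_n(Y)>z_n)$. Lemma 1(ii) and (3) give $H_n^{-1}\log\pi_n\to-\infty$. The first claim follows because $R_n^0(\psi_n)\le\pi_n$.

By (4), if $S_n(X)\le z_n$ and $S_n(Y)\le z_n$, then $S_n(X^c)\le4z_n$. Since $z_n/v_n\to0$, Lemma 5(ii) gives, for fixed $\lambda$ and $\gamma$,
$$
R_n^1(\psi_n,v_n)\le\pi_n+V(\lambda,\gamma)^n\,e^{-(\lambda+o(1))nx_n}.
$$
If $x>0$, let $n\to\infty$, then $\gamma\to\infty$ using Lemma 4(i), and optimize over $\lambda$. If $x=0$, take $\lambda<\theta_*$ and $\gamma$ as in Lemma 4(ii), and then let $\lambda\uparrow\theta_*$. In both cases $\limsup H_n^{-1}\log R_n^1(\psi_n,v_n)\le-1$. Part (ii) supplies the reverse inequality and the final assertion. ∎

**Proof of Theorem 4.** Part (ii) follows from Proposition 2, since $\int\psi_n\,d\Lambda_n+\int(1-\psi_n)\,d\Lambda_n=1$.

For (i), we have $S_n'(X)=S_n'(Y)$ almost surely on $\{C_T=0\}$. Lemma 2, successive conditioning and Markov's inequality give
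$$
R_n^0(\psi_n')\le\big(K\Delta^{1-r/2-p\varpi}(\log n)^4\big)^n .
$$

To bound the other error, replace $\sigma_t$ by $\sqrt{\underline c}$ wherever $c_t<\underline c$. This does not change $X$ on the event defining $\overline R{}_n^1$, so Lemma 7 may be used. For $0<\alpha'<\alpha$ it gives
$$
\mathbb E_{i-1}\Big(\big((|\Delta_iX|/\sqrt\Delta)\wedge1\big)^{-\alpha'}\Big)\le K_{\alpha'} .
$$
Hence $\overline R{}_n^1(\psi_n')\le(K_{\alpha'}\Delta^{\alpha'\varpi})^n$. Letting $\alpha'\uparrow\alpha$ proves the upper bounds in (i).

For the matching lower bounds, apply (ii) to $\psi_n'$ with another value $\varpi'$ in place of $\varpi$. If $\varpi'>\varpi$, the first term tends to 0, which bounds $\overline R{}_n^1(\psi_n')$ from below. If $\varpi'<\varpi$, the second term tends to 0, which bounds $R_n^0(\psi_n')$ from below. Now let $\varpi'\to\varpi$.

Finally, the two exponents coincide at $\varpi=(1-r/2)/(\alpha+p)$, where both equal $\kappa$. ∎
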